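\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\haus}{\mathcal{H}^{N-1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title[An overdetermined problem for the capacity of an arbitrary norm]{An overdetermined problem for the anisotropic capacity: arbitrary norms and rough conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Wulff shapes are the only conductors whose anisotropic $p$-capacitary potential, $1<p<N$, has a gradient of constant norm on the boundary. The norm is arbitrary, and may be crystalline. The conductor is any compact set with connected complement. The boundary condition is imposed either as a limit from outside or, for sets of finite perimeter with an upper density bound, in the sense of distributions. The earlier anisotropic results, due to Bianchini, Ciraolo and Salani, to Bianchini and Ciraolo, and to Xia and Yin, require a smooth uniformly convex norm and a smooth conductor.
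\end{abstract}

\section{Introduction}

The \emph{Newtonian capacity} of a compact set $K\subset\rn$, $N\ge3$, is the least Dirichlet energy $\frac12\int|D\varphi|^2$ needed to pass from the value $1$ on $K$ to the value $0$ at infinity. The optimal function $u$ is the electrostatic potential of the conductor $K$. It is harmonic outside $K$, and the values of $|Du|$ on $\pa K$ give the density of the charge. Asking for this density to be constant adds a Neumann condition to a Dirichlet problem, and the problem becomes \emph{overdetermined}.

Reichel \cite{Re2} showed that, among smooth conductors, only balls carry a constant density; in \cite{Re1} he treated quasilinear equations, including the $p$-Laplacian. His proofs use moving planes, as does Serrin's theorem \cite{Se2} on the torsion problem in a bounded domain. A second approach, through a $P$-function of Payne and Philippin \cite{PP}, was developed by Garofalo and Sartori \cite{GS} for star-shaped conductors and by Poggesi \cite{Po} without that restriction. Nonsmooth convex conductors were considered, for the Laplacian, by Mendez and Reichel \cite{MeR}.

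In an anisotropic medium the field is measured by a general norm $H$. For $1<p<N$, the energy $\int H(D\varphi)^p$ defines the \emph{Finsler $p$-capacity}, and the overdetermined problem reads
\begin{equation}\label{pb}
\begin{cases}
\Delta_p^Hu=0&\text{in }\rn\setminus K,\\
u=1&\text{on }K,\\
u\to0&\text{as }|x|\to\infty,
\end{cases}
\end{equation}
\begin{equation}\label{od}
H(Du)=C\quad\text{on }\pa K,
\end{equation}
where $\Delta^H_pu=\diver\big(H(Du)^{p-1}\nabla H(Du)\big)$. Reflections are no longer available, and the expected solutions are the \emph{Wulff shapes}, the balls of the dual norm $H_0$. Following the anisotropic Serrin theorem of Cianchi and Salani \cite{CS}, this was confirmed by Bianchini, Ciraolo and Salani \cite{BCS} for $p=2$, when $K$ is the closure of a convex $C^{2,\gamma}$ domain and $H$ is $C^{2,\gamma}$ away from the origin with $H^2$ uniformly convex. Bianchini and Ciraolo \cite{BC} covered all $1<p<N$. Xia and Yin \cite{XY} removed the convexity of $K$, still for smooth domains and smooth uniformly convex norms.

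Rough boundaries have been studied mostly for interior problems. There the Neumann condition has been understood as a uniform limit \cite{Vo}, or as an identity between measures \cite{LV,FZ1}. Figalli and Zhang \cite{FZ1} proved Serrin's theorem in the second sense, for sets of finite perimeter with an upper density bound; Zhang \cite{Zh} showed that it fails without such a bound. The anisotropic version \cite{FZ2} concerns $p=2$ and uniformly convex $C^{2,\gamma}$ anisotropies, and assumes two-sided Ahlfors regularity and a square function bound on the $\beta$-numbers of the boundary.

All these anisotropic results exclude the $\ell^s$ norms with $s\ne2$, as well as the crystalline norms, whose Wulff shapes are polytopes. In this paper we solve \eqref{pb}--\eqref{od} for every norm and for both weak forms of the boundary condition.

\subsection{Main results}

Let $N\ge2$, $1<p<N$, and let $H$ be any norm in $\rn$. We set
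\[
H_0(x)=\max_{H(\xi)\le1}x\cdot\xi,\qquad \W=\{H_0\le1\},\qquad F=\frac{H^p}{p},\qquad \alpha=\frac{N-p}{p-1}.
\]
Let $\Dom$ be the space of continuous functions $\varphi\in L^{Np/(N-p)}(\rn)$ with $D\varphi\in L^p(\rn)$. Since $F$ need not be differentiable, we use its subdifferential $\pa F$. A \emph{solution} of \eqref{pb} is a function $u\in\Dom$, equal to $1$ on $K$, for which there is a measurable vector field $z$ with
\begin{equation}\label{sol}
z\in\pa F(Du)\ \text{ a.e. in }\rn,\qquad \diver z=0\ \text{ in }\rn\setminus K .
\end{equation}
This is the Euler equation of the capacity problem. If $H$ is differentiable away from the origin, it is the usual weak formulation. We consider two forms of \eqref{od}, with a constant $C>0$.

\begin{itemize}
\item[(P)] \emph{Pointwise form.} The essential supremum of $|H(Du)-C|$ over $\{0<\dist(\cdot,K)<\delta\}$ tends to $0$ as $\delta\to0$.
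\item[(D)] \emph{Distributional form.} The set $K$ has finite perimeter, with reduced boundary $\pa^*K$ and outer normal $\nu$; there is $M$ such that $\haus(\pa^*K\cap B_r(x))\le Mr^{N-1}$ for all balls; and some field $z$ as in \eqref{sol} satisfies
\[
-\diver z=C^{p-1}H(\nu)\,\haus\llcorner\pa^*K\quad\text{in }\rn .
\]
\end{itemize}

\begin{thm}\label{main}
Let $H$ be a norm in $\rn$, let $1<p<N$ and $C>0$, and let $K$ be a nonempty compact set with connected complement. The following are equivalent:
\begin{itemize}
\item[(a)] problem \eqref{pb} has a solution satisfying {\rm(P)};
\item[(b)] problem \eqref{pb} has a solution satisfying {\rm(D)};
\item[(c)] $K=x_0+r\W$ for some $x_0\in\rn$, with $r=\alpha/C$.
\end{itemize}
In this case the solution is unique, and
\begin{equation}\label{model}
u(x)=\Big(\frac{H_0(x-x_0)}{r}\Big)^{-\alpha},\qquad x\in\rn\setminus K.
\end{equation}
\end{thm}

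A solution which is $C^1$ up to the boundary and satisfies \eqref{od} also satisfies (P). Thus Theorem \ref{main} contains the exterior symmetry theorems of \cite{BCS,BC,XY} for $1<p<N$. The geometric requirements in (D) hold for the closure of every bounded Lipschitz domain, and involve neither a lower density bound nor a flatness condition. To our knowledge the theorem is new for nonsmooth norms even when $K$ is convex, and part (b) is new for general smooth norms even when $K$ is Lipschitz.

The theorem does not follow from the smooth case by approximation, because \eqref{od} is lost when $H$ is perturbed. We keep the outline of \cite{Po,XY}, namely a gradient bound, a Pohozaev identity and a Heintze--Karcher inequality, but give each ingredient a form which needs no ellipticity constant and no boundary regularity. Take $C=\alpha$ and $v=u^{-1/\alpha}$.

The bound $H(Dv)\le1$ comes from a monotonicity formula on level sets, in the spirit of \cite{Co,AM,FMP}. It implies that $K$ is outward minimizing for the anisotropic perimeter. A sup-convolution then carries the equation for $v$ \emph{inside} $K$, where it becomes a differential inequality for the distance from $\pa K$. This replaces the lower bound on the mean curvature; the computation is related to the one behind the Brunn--Minkowski inequality for capacity \cite{CoS}. Integrating over inner parallel sets, as in \cite{MR,DM}, we find that $K$ is a finite union of Wulff shapes. The strict subadditivity of capacity shows that there is only one.

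Section \ref{sec2} collects the properties of the potential, its approximation and the monotonicity formula. Theorem \ref{main} is proved in Section \ref{sec3}. Appendix \ref{appA} contains the Pohozaev identity, and Appendix \ref{appB} the analysis of the boundary layer under condition (D).

\section{Preliminaries}\label{sec2}

\subsection{Notations}
We write $E=\rn\setminus K$, $p'=p/(p-1)$ and $\En(\varphi)=\int_{\rn}H(D\varphi)^p\,dx$. Euclidean balls are denoted by $B_r(x)$, Lebesgue measure by $|\cdot|$, and $c$ is a positive constant which may change from line to line. For a set $\Omega$ of finite perimeter we put
\[
\mu_\Omega=H(\nu)\,\haus\llcorner\pa^*\Omega,\qquad P_H(\Omega)=\mu_\Omega(\rn).
\]
We use the standard theory of such sets (lower semicontinuity, coarea and Gauss--Green formulas, rectifiability, slicing), for which we refer to \cite{AFP}. Repeated indices are summed.

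\subsection{Norms in $\rn$}
We have $x\cdot\xi\le H_0(x)H(\xi)$, and
\begin{equation}\label{subdiff}
z\in\pa F(\xi)\iff H_0(z)=H(\xi)^{p-1}\ \text{ and }\ z\cdot\xi=H(\xi)^p .
\end{equation}
Almost everywhere,
\begin{equation}\label{H0}
H(DH_0)=1,\qquad x\cdot DH_0=H_0,\qquad \diver\frac{x}{H_0}=\frac{N-1}{H_0}.
\end{equation}
More generally, the $H_0$-distance $d$ from a closed set satisfies $H(Dd)=1$ a.e. outside that set.

We call $H$ \emph{smooth} if it is $C^\infty$ away from the origin and $H^2$ is uniformly convex; then $H_0$ is smooth too. For every norm $H$ there are smooth norms $H_k$ with $H_k/H\to1$ uniformly \cite[Section 3.4]{Sc}. For a smooth norm, weak solutions of $\Delta^H_pu=0$ are $C^1$ and satisfy
\begin{equation}\label{gradest}
|Du(x)|\le c\,r^{-1}\sup_{B_r(x)}|u|
\end{equation}
whenever the equation holds in $B_r(x)$, with $c$ depending on the norm \cite{To}. By Schauder theory they are $C^\infty$ where $Du\ne0$.

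\subsection{Finsler capacity}
We need Serrin's Harnack inequality \cite[Theorem 5]{Se1}. Suppose that $w\ge0$ belongs to $W^{1,p}(B_{3r})$, and that a divergence free field $X$ satisfies $|X|\le c_1|Dw|^{p-1}+k$ and $X\cdot Dw\ge c_2|Dw|^p-k^{p'}$ there, with constants $c_1,c_2>0$ and $k\ge0$. Then
\begin{equation}\label{harnack}
\sup_{B_r}w\le c\big(\inf_{B_r}w+r\,k^{1/(p-1)}\big),\qquad c=c(N,p,c_1,c_2).
\end{equation}

Uniqueness without strict convexity is known in the theory of metric spaces (see \cite[Section 7]{Ch}). We include a proof, since we shall reuse identity \eqref{young}.

\begin{lem}\label{unique}
Let $K$ be compact and nonempty, and let $u$ solve \eqref{pb}. Then $0\le u\le1$. If $\tilde u\in\Dom$ equals $1$ on $K$, then $\En(\tilde u)\ge\En(u)$, with equality only if $\tilde u=u$. If $E$ is connected, then $u<1$ in $E$.
\end{lem}

\begin{proof}
By density, $\int z\cdot D\varphi=0$ for all $\varphi\in\Dom$ vanishing on $K$. The choices $\varphi=u_-$ and $\varphi=(u-1)_+$ give $0\le u\le1$. The function $\Upsilon(a,b)=a^p/p+b^p/p'-ab^{p-1}$ is nonnegative for $a,b\ge0$, and vanishes only if $a=b$. Taking $\varphi=\tilde u-u$ and using \eqref{subdiff}, we get
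\begin{equation}\label{young}
\frac{\En(\tilde u)-\En(u)}{p}=\int\Upsilon\big(H(D\tilde u),H(Du)\big)+\int\big(H_0(z)H(D\tilde u)-z\cdot D\tilde u\big).
\end{equation}
Both integrands are nonnegative. If the left side vanishes, then $H(D\tilde u)=H(Du)$ and $z\cdot D(\tilde u-u)=0$ a.e. Testing with $ug$, where $g=\min\{|\tilde u-u|,1\}$, gives $\int gH(Du)^p=0$. So both gradients vanish a.e. in $\{\tilde u\ne u\}$. Hence $D(\tilde u-u)=0$ a.e., and $\tilde u=u$. The last assertion follows from \eqref{harnack} applied to $1-u$, with $k=0$.
\end{proof}

From now on $K$ is as in Theorem \ref{main}, and $u$ is a solution satisfying (P) or (D). After a dilation we may assume that $C=\alpha$. We set
\[
w=\frac{1-u}{\alpha},\qquad Z=-\alpha^{1-p}z,\qquad q=H(Dw).
\]
Then $K=\{w=0\}$, we may take $Z=0$ on $K$, and
\begin{equation}\label{Z}
H_0(Z)=q^{p-1},\qquad Z\cdot Dw=q^p .
\end{equation}
Condition (P) says that $q\to1$ at $\pa K$, and the equation in (D) becomes $\diver Z=\mu_K$.

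\begin{lem}\label{growth}
There is $L>0$ such that $u\ge1-L\dist(\cdot,K)$ in $\rn$.
\end{lem}

\begin{proof}
Under (P), $Du$ is bounded near $K$, and the claim follows since $u\ge0$. Under (D) we have $\mu_K(B_r(x))\le cr^{N-1}$ for all balls. By \cite[Theorem 4.7]{MZ}, this implies $|\int\varphi\,d\mu_K|\le c\int|D\varphi|$ for $\varphi\in C_c^\infty(\rn)$. The Hahn--Banach theorem gives a bounded field $X_0$ with $\diver X_0=\mu_K$. Now \eqref{harnack}, with $X=Z-X_0$, yields $w\le cr$ in every ball of radius $r$ centered on $K$.
\end{proof}

\subsection{Approximation by smooth norms}
Fix smooth norms $H_k$ with $H_k/H\to1$ uniformly, and define $F_k$, $\En_k$, $H_{k,0}$ accordingly. The potentials of $K$ for the norms $H_k$ need not be uniformly Lipschitz, so we use an obstacle problem instead.

\begin{lem}\label{approx}
Along a subsequence, there are functions $u_k\le1$, equal to $1$ on $K$, such that:
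\begin{itemize}
\item[(i)] they are uniformly Lipschitz, and $c^{-1}\le(1+|x|)^\alpha u_k\le c$ with $c$ independent of $k$;
\item[(ii)] $u_k\to u$ uniformly, and $H_k(Du_k)\to H(Du)$ a.e.;
\item[(iii)] for each $\delta>0$ and all large $k$, $\Delta_p^{H_k}u_k=0$ in $\{\dist(\cdot,K)>\delta\}$.
\end{itemize}
In particular, $u$ is Lipschitz and satisfies the bounds in {\rm(i)}.
\end{lem}

\begin{proof}
Let $\psi=(1-2L\dist(\cdot,K))_+$. Let $u_k$ be the unique minimizer of the strictly convex functional $\En_k$ among the functions $\varphi\ge\psi$ in $L^{Np/(N-p)}$ with $D\varphi\in L^p$. By truncation, $u_k\le1$.

The Lipschitz bound follows from the classical translation argument. For $y\in\rn$ put $\hat u=u_k(\cdot+y)+2L|y|$. Then $\min\{u_k,\hat u\}$ is admissible, and $\max\{u_k,\hat u\}-2L|y|$ is admissible for the obstacle $\psi(\cdot+y)$. Their energies add up to $2\En_k(u_k)$, so both are minimizers. Hence $u_k\le\hat u$, and $u_k$ is $2L$-Lipschitz.

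The function $u_k$ is a supersolution in $\rn$. It is a solution in $\{u_k>\psi\}$, and thus, by \eqref{harnack}, outside the support of $\psi$. It is at least $1/2$ on a fixed ball centered at some $x_0\in K$. Comparison with multiples of $H_{k,0}(\cdot-x_0)^{-\alpha}$ completes (i).

By Lemma \ref{growth} we have $u\ge\psi$, so $\En_k(u_k)\le\En_k(u)\to\En(u)$. By lower semicontinuity and Lemma \ref{unique}, every locally uniform limit of the $u_k$ equals $u$, and $\En(u_k)\to\En(u)$. The convergence is uniform by (i). Identity \eqref{young} shows that $\Upsilon(H(Du_k),H(Du))\to0$ in $L^1$, which gives (ii) along a subsequence.

Finally, $u-\psi\ge L\dist(\cdot,K)$ on the support of $\psi$. So $u_k>\psi$ in $\{\dist(\cdot,K)>\delta\}$ for large $k$, and (iii) follows.
\end{proof}

\subsection{Finsler $p$-Laplacian}
We now introduce
\[
v=u^{-1/\alpha},\qquad h=H(Dv)=v^{\alpha+1}q,\qquad\phi=(h^p-1)_+ ,
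\]
and the corresponding functions $v_k,h_k,\phi_k$ built from $u_k$ and $H_k$. Note that $(\alpha+1)(p-1)=N-1$. For a smooth norm, the equation $\Delta_p^Hu=0$ becomes
\begin{equation}\label{eqv}
\diver Y=(N-1)\frac{h^p}{v},\quad\text{that is,}\quad\diver(v^{1-N}Y)=0,\qquad Y=\nabla F(Dv).
\end{equation}
The conclusion of the next lemma involves no derivative of the norm, and will therefore pass to the limit.

\begin{lem}\label{mono}
Let $H$ be smooth and $s_0>0$. Let $v$ be continuous in $\rn$ and tend to $+\infty$ at infinity. Assume that $v$ solves \eqref{eqv} in $\{v>s_0\}$, and that $h$ is bounded there. Then the push-forward of $\phi\,v^{1-N}h^p\,dx$ under $v$ has a nonincreasing density on $(s_0,\infty)$.
\end{lem}

\begin{proof}
We first work in $\{h>0\}$. Put
\[
n=\nabla H(Dv),\qquad A=\nabla^2F(Dv),\qquad S=\nabla^2H(Dv)\,D^2v,
\]
\[
a=\frac{h^p}{v},\qquad b=(p-1)h^{p-2}\,n\cdot Dh .
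\]
Then $\pa_jY_i=h^{p-1}S_{ij}+(p-1)h^{p-2}n_i\pa_jh$, and \eqref{eqv} reads $h^{p-1}\tr S=(N-1)a-b$.

The matrix $S$ is the product of a singular positive semidefinite matrix and a symmetric one. Its eigenvalues are therefore real and one of them is zero, so $\tr(S^2)\ge(\tr S)^2/(N-1)$ (compare \cite[Lemma 3.2]{CS}). Moreover $Dh\cdot Sn=Dh\cdot\nabla^2H(Dv)Dh\ge0$. Consequently
\[
\pa_jY_i\,\pa_iY_j=h^{2p-2}\tr(S^2)+2(p-1)h^{2p-3}Dh\cdot Sn+b^2\ge(N-1)a^2-2ab .
\]
By \eqref{eqv}, $Y\cdot D(\diver Y)=(N-1)(p'ab-a^2)$. With $Q=h^p/p$ we have $(A\,DQ)_i=Y_j\pa_jY_i$, and hence
\[
\diver(A\,DQ)=\pa_jY_i\,\pa_iY_j+Y\cdot D(\diver Y)\ge\kappa\,ab,\qquad\kappa=(N-1)p'-2 .
\]
Since $A\,Dv=(p-1)Y$, we have $ab=v^{-1}A\,Dv\cdot DQ$. Thus $\diver(v^{-\kappa}A\,DQ)\ge0$. As $\phi$ is a convex nondecreasing function of $Q$ which vanishes where $h\le1$, it follows that $\diver(v^{-\kappa}A\,D\phi)\ge0$ weakly in all of $\{v>s_0\}$.

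Test this inequality with $\zeta(v)$, where $0\le\zeta\in C_c^\infty(s_0,\infty)$. Since $N-1-\kappa=1-\alpha$, we obtain
\[
\int v^{1-\alpha}\zeta'(v)\;v^{1-N}Y\cdot D\phi\,dx\le0 .
\]
Integrating by parts with \eqref{eqv} gives
\begin{equation}\label{conv}
\int(s^{1-\alpha}\zeta')'(v)\;\phi\,v^{1-N}h^p\,dx\ge0 .
\end{equation}
By \eqref{eqv}, the push-forward of $v^{1-N}h^pdx$ is a constant multiple of Lebesgue measure on $(s_0,\infty)$. So the density $G$ in the statement exists and is bounded. By \eqref{conv}, $s^{1-\alpha}G'$ is nondecreasing. If it were positive somewhere, $G$ would grow at least like $s^\alpha$. Hence $G'\le0$.
\end{proof}

\subsection{The charge and the boundary layer}
We return to the general norm. A \emph{layer sequence} is a sequence of bounded probability densities $\rho_j$, compactly supported in intervals $(0,\eps_j)$ with $1/\alpha>\eps_j\to0$. To it we associate
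\[
\eta_j(t)=\int_0^t\rho_j,\qquad\sigma_j=\rho_j(w)\,q^p\,dx .
\]
For $\varphi\in C_c^\infty(\rn)$, testing the equation with $\varphi\,\eta_j(w)$ gives
\[
\int\varphi\,d\sigma_j=-\int\eta_j(w)Z\cdot D\varphi\longrightarrow-\int Z\cdot D\varphi .
\]
Thus $\mu=\diver Z$ is a nonnegative measure supported on $K$, and $\sigma_j\rightharpoonup\mu$. Let $m=\mu(\rn)$. Testing with Lipschitz functions of $w$, we find that
\begin{equation}\label{flux}
\int\rho(w)\,q^p\,dx=m\int_0^{1/\alpha}\rho(t)\,dt
\end{equation}
for every nonnegative Borel function $\rho$. In particular, $\sigma_j$ has mass $m$, and $\En(u)=\alpha^{p-1}m>0$. Equivalently, the push-forward of $v^{1-N}h^pdx$ under $v$ is $m\,ds$ on $(1,\infty)$.

After Lemma \ref{growth}, the next proposition is the only place where the overdetermined condition is used.

\begin{prop}\label{layer}
The set $K$ has finite perimeter and $\mu\ge\mu_K$. Moreover, there is a layer sequence such that
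\begin{equation}\label{layereq}
\int|q-1|\,d\sigma_j\to0,\qquad\int x\cdot Dw\,d\sigma_j\to N|K| .
\end{equation}
\end{prop}

\begin{proof}
Case (D) is treated in Appendix \ref{appB}. Assume (P) and take any layer sequence. Then $q\to1$ uniformly where $\rho_j(w)\neq0$, up to null sets, and this gives the first limit. Also $\eta_j(w)\to\chi_E$ in $L^1_{\rm loc}$, and $H(D[\eta_j(w)])\,dx=q^{1-p}\sigma_j\rightharpoonup\mu$. By lower semicontinuity, $K$ has finite perimeter and $\mu_K\le\mu$. Finally,
\[
\int x\cdot Dw\,d\sigma_j=\int x\cdot D[\eta_j(w)]\,dx+o(1)=N\int(1-\eta_j(w))\,dx+o(1)\to N|K| .\qedhere
\]
\end{proof}

In Appendix \ref{appA} we deduce from \eqref{layereq} that
\begin{equation}\label{poho}
m=N|K| .
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sec3}

Suppose that (c) holds, with $x_0=0$. Extend \eqref{model} by $1$ on $K$, and let $z=-(\alpha r^\alpha)^{p-1}x/H_0^N$ in $E$ and $z=0$ on $K$. Then \eqref{sol}, (P) and (D) follow from \eqref{subdiff}, \eqref{H0} and the identity $x\cdot\nu=rH(\nu)$ on $\pa^*K$. Uniqueness is given by Lemma \ref{unique}.

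Conversely, assume (a) or (b), with $C=\alpha$. We must show that $K$ is a translate of $\W$.

\medskip\noindent\emph{Step 1: the gradient bound.} We claim that
\begin{equation}\label{grad}
q\le h\le1\quad\text{a.e. in }\rn .
\end{equation}
Fix $s_0>1$. By Lemma \ref{approx}, for large $k$ the function $v_k$ solves \eqref{eqv}, with norm $H_k$, in $\{v_k>s_0\}$. The function $h_k$ is bounded there, by Lemma \ref{approx}(i) and \eqref{gradest}. Let $\zeta_0,\zeta_1\in C_c(s_0,\infty)$ be probability densities, with the support of $\zeta_0$ to the left of that of $\zeta_1$. Lemma \ref{mono} gives
\[
\int\zeta_1(v_k)\,\phi_k\,v_k^{1-N}h_k^p\,dx\le\int\zeta_0(v_k)\,\phi_k\,v_k^{1-N}h_k^p\,dx .
\]
The integrands are uniformly bounded, have uniformly bounded supports, and converge a.e. So the same inequality holds for $v$. Hence the push-forward of $\phi\,v^{1-N}h^pdx$ under $v$, which is absolutely continuous by \eqref{flux}, has a nonincreasing density $G\ge0$ on $(1,\infty)$.

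For the layer sequence of Proposition \ref{layer},
\[
\int\phi\,d\sigma_j=\int_1^\infty G(s)\,s^{-\alpha-1}\rho_j\Big(\frac{1-s^{-\alpha}}{\alpha}\Big)\,ds\longrightarrow G(1+).
\]
The left side tends to $0$ by \eqref{layereq}, because $q$ is bounded and $h=v^{\alpha+1}q$. Thus $G=0$, and \eqref{grad} follows.

\medskip\noindent\emph{Step 2: $K$ is outward minimizing.} By \eqref{Z} and \eqref{grad}, $H_0(Z)\le1$. For every Lipschitz function $\varphi\ge0$ with compact support we therefore have
\begin{equation}\label{calib}
\int\varphi\,d\mu_K\le\int\varphi\,d\mu=-\int_EZ\cdot D\varphi\le\int_EH(D\varphi).
\end{equation}
We draw two consequences.

First, let $y\in\pa K$ and $\vartheta(r)=|E\cap B_r(y)|$. This is positive for $r>0$, since $E$ is open. Radial cut-off functions in \eqref{calib} give $\mu_K(B_r(y))\le c\,\vartheta'(r)$ for a.e. $r$. The isoperimetric inequality for $E\cap B_r(y)$ then yields $\vartheta^{1-1/N}\le c\,\vartheta'$. So
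\begin{equation}\label{dens}
|E\cap B_r(y)|\ge c\,r^N\qquad\text{for all }y\in\pa K,\ r>0 .
\end{equation}
By the Lebesgue density theorem, $|\pa K|=0$.

Second, the $H$-variation of $\varphi\chi_K$ equals $\int_KH(D\varphi)+\int\varphi\,d\mu_K$, which by \eqref{calib} is at most $\int_{\rn}H(D\varphi)$. Applying this to mollifications of $\chi_\Omega$, we get $P_H(\Omega\cap K)\le P_H(\Omega)$ for every bounded set $\Omega$ of finite perimeter. The same holds for the translates of $K$. Define
\[
d(x)=\min_{y\in\overline E}H_0(y-x).
\]
For $t>0$, the set $\{d\ge t\}$ is the intersection of the sets $K-y$, as $y$ runs over a countable dense subset of $t\W$. By induction and lower semicontinuity,
\begin{equation}\label{inner}
P_H(\{d\ge t\})\le P_H(K)\le m\qquad\text{for all }t>0 .
\end{equation}

\medskip\noindent\emph{Step 3: the slope at an inscribed Wulff shape.} Let $x_0\in\inte K$, $r=d(x_0)$ and $\beta(y)=H_0(y-x_0)-r$, so that $\beta\ge0$ in $\overline E$. We claim that for each $\lambda\in(0,1)$
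\begin{equation}\label{slope}
\text{there is }y\in E\text{ with }\beta(y)<1\text{ and }w(y)>\lambda\beta(y).
\end{equation}
Suppose instead that $w\le\lambda\beta$ in $E_1$, where $E_\eps=E\cap\{\beta<\eps\}$. For $\theta\in(\lambda,1]$ and small $\eps>0$, define $\psi=(w+\theta(\eps-\beta))_+$ in $\{\beta<1\}$, and $\psi=0$ elsewhere. Then $\psi$ is Lipschitz with compact support, and $\psi\le\eps$ in $E$. The set $\Omega_{\theta,\eps}=E\cap\{\psi>0\}$ satisfies
\begin{equation}\label{incl}
E_\eps\subset\Omega_{\theta,\eps}\subset E_{\Lambda_\theta\eps},\qquad\Lambda_\theta=\frac{\theta}{\theta-\lambda}.
\end{equation}
Since $H(D\beta)=1$ a.e., \eqref{Z} gives
\begin{equation}\label{first}
\int_{\Omega_{\theta,\eps}}q^{p-1}(q-\theta)\le\int Z\cdot D\psi=-\int\psi\,d\mu\le0 .
\end{equation}

Next take $\theta=1$ and $n(y)=(y-x_0)/H_0(y-x_0)$. In $E$ we have $H_0(n)=1$, $n\cdot D\beta=1$ and $\diver n\le(N-1)/r$. By the Gauss--Green formula and \eqref{calib},
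\[
\int_E\diver(\psi n)=-\int_{\pa^*K}\psi\,n\cdot\nu\,d\haus\ge-\int\psi\,d\mu_K\ge\int_EZ\cdot D\psi .
\]
That is, $\int_E(Z-n)\cdot D\psi\le\int_E\psi\diver n$. In $\Omega_{1,\eps}$,
\[
(Z-n)\cdot D\psi=(Z-n)\cdot(Dw-D\beta)\ge q^p-q^{p-1}-q+1=(1-q)(1-q^{p-1}).
\]
Therefore
\begin{equation}\label{second}
\int_{\Omega_{1,\eps}}(1-q)(1-q^{p-1})\le\frac{N-1}{r}\,\eps\,|\Omega_{1,\eps}| .
\end{equation}

Now fix $\theta\in(\lambda,1)$. There are $c_1,c_2>0$ such that
\[
t^{p-1}(t-\theta)+c_1(1-t)(1-t^{p-1})\ge c_2\qquad\text{for }0\le t\le1 .
\]
Put $t=q$ and integrate over $\Omega_{\theta,\eps}$, which is contained in $\Omega_{1,\Lambda_\theta\eps}$. From \eqref{incl}--\eqref{second} we obtain $|E_\eps|\le c\,\eps\,|E_{\Lambda_1\Lambda_\theta\eps}|$ for all small $\eps$. Iterating $N+1$ times gives $|E_\eps|=O(\eps^{N+1})$. This contradicts \eqref{dens} at a point $y\in\pa K$ with $\beta(y)=0$, and proves \eqref{slope}.

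\medskip\noindent\emph{Step 4: a differential inequality inside $K$.} Let $V=1-d$ and $U=\{0<V<1\}$. We claim that there is a vector field $Y$ in $U$ with
\begin{equation}\label{field}
H_0(Y)\le1,\qquad Y\cdot DV=1\ \text{ a.e.},\qquad\diver(V^{1-N}Y)\ge0 .
\end{equation}
Let $R=2+\max d$, and let $\mathcal B$ be a closed ball containing $K+(R+1)\W$. For $0<\eps<1/(4R)$ define
\[
g(t)=(1-2\eps R)\,t+\eps t^2,\qquad
V_\eps(x)=\max_{y\in\overline E\cap\mathcal B}\big\{v(y)-g(H_0(y-x))\big\},\quad x\in\inte K .
\]
By \eqref{grad}, $v$ is $1$-Lipschitz with respect to $H_0$, and $v=1$ on $K$. Considering the first point of $\overline E$ on the segment from $x$ to $y$, we see that the maximum of $v(y)-H_0(y-x)$ is $1-d(x)$. So $V_\eps\to V$ uniformly as $\eps\to0$.

No point of $\pa K$ is a maximizer. Indeed, such points give at most $1-g(d(x))$. On the other hand $v\ge1+w$, and $g'\le1-2\eps$ on $[0,R-1]$. So the point given by \eqref{slope}, with $x_0=x$ and $\lambda=1-2\eps$, gives a larger value. Every maximizer also satisfies $H_0(y-x)\le R$: otherwise, since $g'>1$ on $(R,\infty)$, moving $y$ slightly towards $x$ would increase the value.

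Define $V_{\eps,k}$ in the same way, with $v_k$ and $H_{k,0}$ in place of $v$ and $H_0$. Fix an open set $U'\Subset U$, then $\eps$ small, then $k$ large. By uniform convergence and compactness, $V_{\eps,k}\ge\frac12\inf_{U'}V$ in $U'$. For the same reason, all maximizers for $x\in U'$ lie in a fixed compact subset of $E\cap\inte\mathcal B$, near which $v_k$ solves \eqref{eqv}, and satisfy $H_{k,0}(y-x)\le R+1$. The function $V_{\eps,k}$ is locally semiconvex in $U'$, being a maximum of functions of $x$ with uniform $C^2$ bounds.

Let $x\in U'$ be a point where $V_{\eps,k}$ is twice differentiable in the sense of Alexandrov, and let $y$ be a maximizer. Put
\[
\Psi=g\circ H_{k,0},\quad\tau=H_{k,0}(y-x),\quad\lambda=g'(\tau),\quad a=v_k(y),\quad b=V_{\eps,k}(x).
\]
Then $a-b=g(\tau)$, and $\xi=Dv_k(y)=D\Psi(y-x)$ satisfies $H_k(\xi)=\lambda\in[1-2\eps R,1+2\eps]$. In particular $v_k$ is smooth near $y$. For small $e\in\rn$,
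\[
V_{\eps,k}(x+be)\ge v_k(y+ae)-\Psi\big(y-x+(a-b)e\big),
\]
with equality at $e=0$. Hence $DV_{\eps,k}(x)=\xi$, and
\[
b^2D^2V_{\eps,k}(x)\ge a^2D^2v_k(y)-g(\tau)^2D^2\Psi(y-x).
\]
Let $A=\nabla^2F_k(\xi)$. By \eqref{eqv} and \eqref{H0},
\[
\tr(A\,D^2v_k(y))=\frac{(N-1)\lambda^p}{a},\qquad
\tr(A\,D^2\Psi(y-x))=\frac{(N-1)\lambda^{p-1}}{\tau}+2\eps(p-1)\lambda^{p-2}.
\]
Since $g(\tau)\le\lambda\tau$, we conclude that
\[
b^2\tr(A\,D^2V_{\eps,k}(x))\ge(N-1)\lambda^p\big(a-g(\tau)\big)-c\,\eps=(N-1)\lambda^p\,b-c\,\eps,
\]
where $c$ depends only on $p$ and $R$.

This inequality also holds weakly. To see it, choose a smooth convex function $\tilde F$ whose gradient equals $\nabla F_k$ on $\{H_k\ge1/4\}$. For the mollifications $f$ of $V_{\eps,k}$, the functions $\tr(\nabla^2\tilde F(Df)D^2f)$ are locally bounded below by semiconvexity, and converge a.e. So Fatou's lemma applies, and gives
\begin{equation}\label{weak}
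\diver\nabla F_k(DV_{\eps,k})\ge(N-1)\frac{H_k(DV_{\eps,k})^p}{V_{\eps,k}}-\frac{c\,\eps}{V_{\eps,k}^2}\qquad\text{in }U' .
\end{equation}

Now let $U'$ exhaust $U$, and choose a diagonal sequence $\eps_j\to0$, $k_j\to\infty$. Write $V_j=V_{\eps_j,k_j}$ and $Y_j=\nabla F_{k_j}(DV_j)$. Then $V_j\to V$ locally uniformly, and $H_{k_j}(DV_j)\to1$ in $L^\infty_{\rm loc}(U)$. Along a subsequence, $Y_j$ converges locally weakly$^*$ to a field $Y$ with $H_0(Y)\le1$. By \eqref{weak}, $\diver Y\ge(N-1)/V$. Also by \eqref{weak}, the distributions $\diver Y_j$ are measures with locally uniformly bounded mass. So, for $\varphi\in C_c^\infty(U)$,
\[
\int\varphi\,Y_j\cdot D(V_j-V)=-\int(V_j-V)\,Y_j\cdot D\varphi-\int(V_j-V)\varphi\;d(\diver Y_j)\longrightarrow0 .
\]
As $Y_j\cdot DV_j\to1$, we get $Y\cdot DV=1$, and \eqref{field} follows.

\medskip\noindent\emph{Step 5: the Heintze--Karcher inequality and its equality case.} For $0<s<1$ let $\Pi(s)=P_H(\{V\le s\})$. Since $H(DV)=1$ a.e. in $U$, the coarea formula shows that $\Pi(s)\,ds$ is the push-forward under $V$ of Lebesgue measure on $U$. For $0\le\zeta\in C_c^\infty(0,1)$, \eqref{field} gives
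\begin{equation}\label{Pi}
0\le\int\zeta(V)\,d\big(\diver(V^{1-N}Y)\big)=-\int_0^1\zeta'(s)\,s^{1-N}\Pi(s)\,ds .
\end{equation}
So $s^{1-N}\Pi(s)$ agrees a.e. with a nondecreasing function. By \eqref{inner},
\[
\Pi(s)\le P_H(K)\,s^{N-1}\qquad\text{for a.e. }s\in(0,1).
\]
Letting $s\to0$ and using the isoperimetric inequality, we find $|\{V\le0\}|=0$. In particular $V\ge0$. Recalling that $|\pa K|=0$, and using \eqref{poho}, we arrive at
\[
|K|=\int_0^1\Pi(s)\,ds\le\frac{P_H(K)}{N}\le\frac mN=|K| .
\]
Equality holds throughout. Hence $\mu=\mu_K$ and $\Pi(s)=ms^{N-1}$ a.e. In view of \eqref{Pi},
\begin{equation}\label{equal}
\diver(V^{1-N}Y)=0\ \text{ in }U,\qquad|\{V\le s\}|=|K|\,s^N\ \text{ for }0<s<1 .
\end{equation}

\medskip\noindent\emph{Step 6: conclusion.} Since $|K|=m/N>0$, \eqref{equal} and compactness show that $\Sigma=\{V=0\}$ is not empty. For $x\in\Sigma$ we have $x+\W\subset K$ and $V\le H_0(\cdot-x)$. So $\{V\le s\}\supset\Sigma+s\W$. By \eqref{equal} with $s$ small, $\Sigma$ has at most $|K|/|\W|$ points, say $x_1,\dots,x_J$.

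Consider $f=\min_iH_0(\cdot-x_i)-V\ge0$. By \eqref{field}, $Y\cdot Df\le0$ a.e. in $U$. Testing \eqref{equal} with $f\zeta(V)$, where $0\le\zeta\in C_c^\infty(0,1)$, we get
\[
\int_Uf\,V^{1-N}\zeta'(V)\,dx\ge0 .
\]
Thus the push-forward of $fV^{1-N}dx$ under $V$ has a nonnegative, nonincreasing density on $(0,1)$. This density is at most $m\max_{\{V\le s\}}f$, which tends to $0$ as $s\to0$. Hence $f=0$ in $U$, and
\[
\{V\le s\}=\Sigma+s\W\qquad\text{for }0<s<1 .
\]
Small values of $s$ give $|K|=J|\W|$. Letting $s\to1$, we see that the compact set $K_0=\Sigma+\W\subset K$ differs from $K$ by a null set. Therefore $\mu=\mu_K$ is supported in $K_0$, and $u$ also solves \eqref{pb} with $K_0$ in place of $K$.

Let $\omega_i=\min\{1,H_0(\cdot-x_i)^{-\alpha}\}$. Then $\En(\omega_i)=\alpha^{p-1}N|\W|$, so that
\[
\En(u)=\alpha^{p-1}N|K|=\sum_{i=1}^J\En(\omega_i).
\]
We have $\En(\max\{f_1,f_2\})=\En(f_1)+\En(f_2)-\En(\min\{f_1,f_2\})$, and the last energy is positive when $f_1,f_2\in\Dom$ are positive. If $J\ge2$, then $\max_i\omega_i$ would equal $1$ on $K_0$ and have smaller energy than $u$, against Lemma \ref{unique}. So $J=1$, and the same lemma gives $u=\omega_1$. Finally, $K=\{u=1\}=x_1+\W$. \qed

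\appendix

\section{Proof of \eqref{poho}}\label{appA}

We use a deformation which preserves the direction of $Du$, so that $H$ is never differentiated. Take the layer sequence of Proposition \ref{layer}, and write $\eta=\eta_j(w)$, $\rho=\rho_j(w)$. For small $|t|$, the map $\Theta_t(x)=(1+t\eta(x))\,x$ is a bi-Lipschitz homeomorphism of $\rn$. It is the identity near $K$ and a dilation near infinity. Hence $u\circ\Theta_t^{-1}$ belongs to $\Dom$ and equals $1$ on $K$.

We have $D\Theta_t=(1+t\eta)I+t\rho\,x\otimes Dw$. Setting $\ell_t=1+t\eta+t\rho\,x\cdot Dw$, we find
\[
(D\Theta_t)^TDu=\ell_t\,Du,\qquad\det D\Theta_t=(1+t\eta)^{N-1}\ell_t .
\]
Changing variables,
\[
\En(u\circ\Theta_t^{-1})=\alpha^p\int q^p\,(1+t\eta)^{N-1}\ell_t^{\,1-p}\,dx .
\]
By Lemma \ref{unique}, the derivative at $t=0$ vanishes. This means that
\[
\alpha\int\eta_j(w)\,q^p\,dx=\int x\cdot Dw\,d\sigma_j .
\]
As $j\to\infty$, the left side tends to $m$ by \eqref{flux}, and the right side tends to $N|K|$ by \eqref{layereq}. \qed

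\section{Proof of Proposition \ref{layer} under condition (D)}\label{appB}

Here $\mu=\mu_K$, and only \eqref{layereq} has to be proved. For a smooth norm one could blow up and classify the solutions in a half-space, as in \cite{FZ2}. That classification rests on uniform ellipticity. We average over many scales instead, and show that \eqref{layereq} holds, as $T\to\infty$, for
\[
\rho_T(t)=\frac1{Tt}\,\chi_{(e^{-2T},e^{-T})}(t),\qquad\sigma_T=\rho_T(w)\,q^p\,dx .
\]
Choose $L\ge1$ with $q\le L$, and fix a small $\delta>0$. We denote by $\omega$ any positive quantity which tends to $0$ with $\delta$, and otherwise depends only on $N,p,H,L,m$ and $\max_K|x|$.

\medskip\noindent\emph{First step: almost flat pieces.} By rectifiability, $\pa^*K$ contains finitely many disjoint compact sets $S$ of positive measure, with total $\mu$-measure at least $m-\delta$, each having the following property. There are $n\in\rn$ and $\ell\in C^1(\rn)$ such that
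\[
H_0(n)=1,\qquad\ell(x+tn)=\ell(x)+t,\qquad1\le H(D\ell)\le1+\delta,
\]
and $S\subset\Gamma=\{\ell=0\}$, with $\nu=D\ell/|D\ell|$ on $S$. Indeed, at a point of a $C^1$ hypersurface with normal $e$, choose $n$ with $H_0(n)=1$ and $n\cdot e=H(e)$. Extend a small piece of the hypersurface to an entire graph of small slope over its tangent plane, in the direction $n$, and let $\ell$ be the height above this graph.

Let $\gamma=|D\ell|^{-1}\haus\llcorner\Gamma$. Then $dx=d\gamma(y)\,dt$ for $x=y+tn$, $y\in\Gamma$. Moreover $\mu=H(D\ell)\gamma$ on $S$, and $\mu\le2\gamma$ on $\Gamma$. Define the average
\[
\langle g\rangle_T=\frac1{T\gamma(S)}\int_S\int_{e^{-2T}}^{e^{-T}}g(y+tn)\,\frac{dt}t\,d\gamma(y),
\]
and write $g_1\approx g_2$ if $\limsup_{T\to\infty}\langle|g_1-g_2|\rangle_T\le\omega$. Below, $\chi$ denotes a Lipschitz function with values in $[0,1]$, constant in the direction $n$, whose restriction to $\Gamma$ is supported near $S$ and approximates $\chi_S$ in $L^1(\gamma)$.

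If a field $X$ and the function $\ell\diver X$ are bounded on bounded subsets of $\{\ell>0\}$, then
\begin{equation}\label{avg}
\langle\ell\diver X\rangle_T\to0 .
\end{equation}
To see this, test with $\chi\,\zeta(\ell)$, where $\zeta$ is piecewise linear, equals $1$ on $[e^{-2T},e^{-T}]$, and vanishes outside $[e^{-2T}/2,2e^{-T}]$. It follows that the integral of $\chi\diver X$ over $\{e^{-2T}<\ell<e^{-T}\}$ is bounded independently of $T$. Divide by $T$, let $T\to\infty$, and then let $\chi\to\chi_S$.

\medskip\noindent\emph{Second step: a Picone-type identity.} In $\{\ell>0\}$ set $f=\min\{w/\ell,L\}$, so that $|\ell Df|\le c$. On the half-cylinder $S+(0,\infty)n$ we have $w\le L\ell$. Thus $f=w/\ell$ and $\ell Df=Dw-fD\ell$ a.e. there.

Since $f$ vanishes on $K$, we have $\diver(fZ)=Z\cdot Df$ in $\{\ell>0\}$. So \eqref{avg} applies to $X=fZ-f^pn/p$. On the half-cylinder,
\[
\ell\diver X=(q-f)(q^{p-1}-f^{p-1})+f\,(q^{p-1}-Z\cdot D\ell)+f^{p-1}(q-n\cdot Dw).
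\]
The first and third terms are nonnegative, and the second is at least $-L^p\delta$. Hence each of them is $\approx0$. As $q$ and $f$ are bounded, we deduce
\begin{equation}\label{B1}
q\approx f,\qquad f\,Z\cdot D\ell\approx f^p .
\end{equation}
Next, $\ell\,n\cdot Df=n\cdot Dw-f\le q-f$. The average of the left side tends to $0$, by \eqref{avg} with $X=fn$. Therefore $\ell\,n\cdot Df\approx0$. For $\Lambda>1$ put $f_\Lambda(y+tn)=f(y+\Lambda tn)$. Integrating along $n$, we obtain
\begin{equation}\label{B2}
\limsup_{T\to\infty}\langle|f_\Lambda-f|\rangle_T\le\omega\log\Lambda .
\end{equation}

\medskip\noindent\emph{Third step: the boundary condition.} For a.e. $t>0$ the identity
\[
\int_\Gamma\varphi\,\big[(Z\cdot D\ell)(y+tn)-(Z\cdot D\ell)(y-tn)\big]\,d\gamma
=\int_{\{|\ell|<t\}}\varphi\,d\mu+\int_{\{|\ell|<t\}}Z\cdot D\varphi\,dx
\]
holds for all Lipschitz functions $\varphi$ which are constant in the direction $n$ and compactly supported on $\Gamma$. The exceptional set of $t$ can be chosen independently of $\varphi$, by using a countable dense family of $C^1$ functions and then approximating.

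Let $\Phi(s)=1$ or $\Phi(s)=s(s-1)$, and take $\varphi(y)=\chi(y)\,\Phi(f(y+\Lambda tn))$. As $t\to0$, up to errors of size $c\|\chi-\chi_S\|_{L^1(\gamma)}+o(1)$, the following hold.
\begin{itemize}
\item The last integral is at most $c\,\gamma(S)/\Lambda$ in absolute value, because $|D\varphi|\le c|D\chi|+c\chi/(\Lambda t)$.
\item The integral with respect to $\mu$ differs from $\int_S\varphi\,d\gamma$ by at most $c\,\delta\gamma(S)$.
\item The term at $y-tn$ vanishes. Indeed $n\cdot\nu>0$ on $S$, so by slicing \cite[Section 3.11]{AFP}, for $\gamma$-a.e. $y\in S$ the point $y-tn$ lies in $K$ for all small $t>0$; and $Z=0$ on $K$.
\end{itemize}
Averaging in $t$, and then letting $\chi\to\chi_S$, we get
\[
\limsup_{T\to\infty}\big|\langle(Z\cdot D\ell-1)\,\Phi(f_\Lambda)\rangle_T\big|\le c\,(\delta+\Lambda^{-1}).
\]
Choose $\Lambda=1/\omega$, with $\omega$ as in \eqref{B2}. It follows that, with a new $\omega$,
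\begin{equation}\label{B3}
\limsup_{T\to\infty}\big|\langle(Z\cdot D\ell-1)\,\Phi(f)\rangle_T\big|\le\omega .
\end{equation}

Take $\Phi(s)=s(s-1)$. By \eqref{B1}, the integrand in \eqref{B3} is $\approx f(f-1)(f^{p-1}-1)$, which is nonnegative. Hence $\dist(f,\{0,1\})\approx0$, and so $|1-f|\approx1-f^{p-1}$. Now take $\Phi=1$. Since $Z\cdot D\ell\le(1+\delta)q^{p-1}\approx f^{p-1}$, we find $\liminf\langle f^{p-1}\rangle_T\ge1-\omega$. Altogether,
\begin{equation}\label{B4}
f\approx1,\qquad q\approx1 .
\end{equation}
Finally, \eqref{avg} with $X=fx$ gives $\langle x\cdot Dw-f\,x\cdot D\ell\rangle_T\to0$. As $D\ell\,d\gamma=\nu\,d\haus$ on $S$, we conclude that
\begin{equation}\label{B5}
\limsup_{T\to\infty}\Big|\gamma(S)\langle x\cdot Dw\rangle_T-\int_Sx\cdot\nu\,d\haus\Big|\le\omega\,\gamma(S).
\end{equation}

\medskip\noindent\emph{Fourth step: summing the pieces.} Let $\tau_T$ be the measure defined by $\int g\,d\tau_T=\sum_S\gamma(S)\langle g\rangle_T$. Its mass lies between $(m-\delta)/(1+\delta)$ and $m$. For large $T$ it is carried by disjoint slabs, one over each $S$, on which it has density $1/(T\ell)$.

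With $\omega$ as in \eqref{B4}, consider the points of these slabs where
\[
|f-1|+|q-1|\le\sqrt\omega,\qquad 2e^{-2T}<\ell<e^{-T}/2 .
\]
For large $T$, the remaining points have $\tau_T$-measure at most $c\sqrt\omega$. At the selected points $e^{-2T}<w<e^{-T}$, and so $\sigma_T=(q^p/f)\,\tau_T$ there. Since $\sigma_T$ has total mass $m$, the total variation of $\sigma_T-\tau_T$ is at most $\omega$ for large $T$, again with a new $\omega$. By \eqref{B4} and \eqref{B5},
\[
\limsup_{T\to\infty}\Big(\int|q-1|\,d\sigma_T+\Big|\int x\cdot Dw\,d\sigma_T-\int_{\pa^*K}x\cdot\nu\,d\haus\Big|\Big)\le\omega .
\]
The left side does not depend on $\delta$, and the last integral equals $N|K|$. Letting $\delta\to0$ proves \eqref{layereq}. \qed

\end{document}
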